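\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\title[The large $n$ limit via Gauss--Bonnet]{Random unitary representations of surface groups:\\ the large $n$ limit via Gauss--Bonnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_g$ be the fundamental group of a closed orientable surface of genus $g\geq2$. Magee proved that the expected trace of a fixed non-identity element of $\Gamma_g$, in an Atiyah--Bott--Goldman random representation into $\SU(n)$, stays bounded as $n\to\infty$. We give a short proof, which shows moreover that the expected trace tends to zero. We draw the element as a hyperbolic geodesic, apply the Cauchy--Schwarz inequality at each crossing, and add up the resulting exponents with the Gauss--Bonnet formula.
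\end{abstract}

\maketitle

\section{Introduction}

Independent Haar-random unitary matrices of large size behave like free generators of a free group. In terms of traces, this is the following theorem from \cite{Vo}.

\begin{thm}[Voiculescu]\label{thm:voi}
If $w$ is a non-trivial element of the free group $\F_r$, then $\int_{\U(n)^r}\Tr(w(x))\,dx=o_w(n)$ as $n\to\infty$.
\end{thm}

This paper concerns the corresponding statement for a closed oriented surface $\Sigma_g$ of genus $g\geq2$, whose fundamental group is
\[
\Gamma_g=\langle a_1,b_1,\ldots,a_g,b_g\mid R_g\rangle,\qquad R_g=[a_1,b_1]\cdots[a_g,b_g].
\]
The conjugacy classes of irreducible representations $\phi:\Gamma_g\to\SU(n)$ form a manifold $\M_{g,n}$, which carries the symplectic form of Atiyah, Bott and Goldman \cite{AB,Go}. Its symplectic volume is finite, and we write $\E_{g,n}$ for expectation with respect to the normalized volume. For $\gamma\in\Gamma_g$ and a class function $f$ on $\SU(n)$, let $f_\gamma$ be the function $\phi\mapsto f(\phi(\gamma))$ on $\M_{g,n}$. The following is \cite[Thm.~1.2]{Ma2}.

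\begin{thm}[Magee]\label{thm:magee}
For $g\geq2$ and $\gamma\in\Gamma_g\setminus\{\id\}$, we have $\E_{g,n}[\Tr_\gamma]=O_\gamma(1)$ as $n\to\infty$.
\end{thm}

Our purpose is to give a simple proof. It yields a stronger statement, in terms of the Witten zeta function $\zeta(s;n)=\sum_W(\dim W)^{-s}$, where $W$ runs over the irreducible representations of $\SU(n)$ up to equivalence.

\begin{thm}\label{thm:main}
Let $g\geq2$ and $\gamma\in\Gamma_g\setminus\{\id\}$. There are positive numbers $C,s_1,\ldots,s_p$, independent of $n$, such that for all large $n$
\[
\big|\E_{g,n}[\Tr_\gamma]\big|\leq C\Big(\prod_{j=1}^p\zeta(s_j;n)-1\Big).
\]
In particular $\E_{g,n}[\Tr_\gamma]\to0$ as $n\to\infty$, and Theorem \ref{thm:magee} holds.
\end{thm}

The numbers $2\pi s_j$ are the areas of hyperbolic polygons that tile $\Sigma_g$.

\subsection{Related works and further questions}

The original proof of Theorem \ref{thm:magee} occupies two papers. In \cite{Ma1}, Magee expands $\E_{g,n}[\Tr_\gamma]$ over the irreducible representations of $\SU(n)$ and shows that all but finitely many families of them can be discarded. In \cite{Ma2} he treats the remaining families by means of Koike's duality for traceless tensors and a refined Weingarten calculus. This leads to a sum over surfaces, whose Euler characteristics he bounds using the work of Dehn and Birman--Series on shortest words.

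Dahlqvist \cite{Da} has reworked both halves, and obtained second moment estimates and results for the Yang--Mills measure that we do not reprove here. His argument keeps the same stages: truncation, traceless tensors, sums over surfaces, and Dehn's algorithm. For symmetric groups the analogous theorem is due to Magee and Puder \cite{MP}. Cassidy \cite{Ca} recovers their boundedness statement along the lines of \cite{Ma2}, and reports a different approach by Klukowski, which we have not seen.

The proof below has none of these stages. One elementary inequality, Theorem \ref{thm:key}, handles all irreducible representations at once. Apart from textbook facts, the only result we quote is Sengupta's heat kernel description of the measure (Theorem \ref{thm:sengupta}). That is a statement about fixed $n$, and it is also where \cite{Ma1} begins.

Several of our ingredients are well known. Lemma \ref{lem:graph} is a form of the subdivision invariance of two-dimensional Yang--Mills theory \cite{Mi,Wi}. The expansion in Proposition \ref{prop:formula}, with a representation on each face and a weight at each crossing, is Witten's \cite[\S2.5]{Wi}. L\'evy \cite{Le} computed the weights explicitly for $\U(n)$, and Dahlqvist \cite{Da} reproved L\'evy's formula and used it for his truncation step. At a double point, inequality \eqref{eq:cut} is the familiar bound on a $6j$-symbol that comes from unitarity; see also Abdesselam \cite{Ab} for Cauchy--Schwarz bounds on spin networks. The step that we have not found in earlier work is to average these bounds with weights given by hyperbolic angles, so that every face acquires a negative exponent. It plays the role of the Euler characteristic count in \cite[\S4.5]{Ma2}.

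By \cite[Thm.~1.1]{Ma1}, $\E_{g,n}[\Tr_\gamma]$ has an asymptotic expansion in integer powers of $n$. We do not use this, but together with Theorem \ref{thm:main} it gives $\E_{g,n}[\Tr_\gamma]=O_\gamma(n^{-1})$ for $\gamma\neq\id$. Magee \cite[\S1.2]{Ma2} suggested the bound $O_\gamma(n^{1-2\mathrm{cl}(\gamma)})$, where $\mathrm{cl}$ is commutator length in $\Gamma_g$. His bound therefore holds when $\mathrm{cl}(\gamma)=1$. We do not know whether the present method can prove it in general.

\subsection{Overview of paper}

In \S\ref{sec:background} we collect background, place the geodesic of $\gamma$ in a graph made of closed geodesics, and pass to an integral with one matrix for each edge. In \S\ref{sec:integration} we state the key inequality and integrate out the edges, which leaves a weight at each vertex. In \S\ref{sec:geometry} we bound these weights and prove the key inequality. Theorem \ref{thm:main} is deduced in \S\ref{sec:main}.

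\subsection{Notation}

Throughout, $\N=\{1,2,\ldots\}$ and $G=\SU(n)$ with $n\geq2$. Integrals over compact groups are taken against Haar probability measure. Representations of $G$ are finite dimensional and unitary, and are written as matrices in fixed orthonormal bases. The character of $V$ is $\chi_V$. The trace $\Tr$ is unnormalized, and $\|A\|^2=\Tr(AA^*)$.

\section{Background}\label{sec:background}

\subsection{Representation theory of $\SU(n)$}

We refer to \cite{FH}. The irreducible representations $(\rho_\lambda,W_\lambda)$ of $G$ are indexed by non-increasing sequences $\lambda\in\Z^n$, modulo constant sequences. We write $d_\lambda$ for the dimension and $\chi_\lambda$ for the character. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Z^n$. Pieri's rule says that $W_\lambda\otimes\C^n\cong\bigoplus_iW_{\lambda+\epsilon_i}$, where $i$ runs over the indices for which $\lambda+\epsilon_i$ is non-increasing.

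\begin{lem}\label{lem:mult}
For all $\lambda,\mu$ and $k\in\N$, the multiplicity of $W_\mu$ in $W_\lambda\otimes(\C^n)^{\otimes k}$ is at most $k!$.
\end{lem}

\begin{proof}
By Pieri's rule, it is at most the number of $(i_1,\ldots,i_k)$ for which $\lambda+\epsilon_{i_1}+\cdots+\epsilon_{i_k}-\mu$ is a constant sequence. Summing the coordinates determines the constant, so $(i_1,\ldots,i_k)$ is determined up to order.
\end{proof}

\subsection{Witten zeta functions}

The next lemma is due to Guralnick, Larsen and Manack \cite[Thm.~2]{GLM}. We include a version of their argument for completeness.

\begin{lem}\label{lem:zeta}
For each fixed $s>0$, $\zeta(s;n)\to1$ as $n\to\infty$.
\end{lem}

\begin{proof}
The numbers $y_r=\lambda_r-\lambda_{r+1}+1$ parametrize the irreducible representations by $\N^{n-1}$. Weyl's dimension formula and the AM--GM inequality give
\[
d_\lambda=\prod_{i<j}\frac{y_i+\cdots+y_{j-1}}{j-i}\geq\prod_{r=1}^{n-1}y_r^{v_r},\qquad v_r=\sum_{1\leq i\leq r<j\leq n}\frac1{j-i}=v_{n-r}.
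\]
Let $r\leq n/2$. In the sum defining $v_r$, each difference $l=j-i$ from $1$ to $n-1$ occurs, and each $l\leq r$ occurs $l$ times. Hence $v_r\geq\max(r,\log n)$. Since $\sum_{y\geq1}y^{-x}\leq1+3\cdot2^{-x}$ for $x\geq2$, we get, once $s\log n\geq2$,
\[
0\leq\log\zeta(s;n)\leq3\sum_{r=1}^{n-1}2^{-sv_r}\leq6\sum_{r\geq1}2^{-s(r+\log n)/2}.
\]
The right hand side tends to $0$.
\end{proof}

\subsection{Surface groups and closed geodesics}\label{sec:geodesics}

Fix a metric of curvature $-1$ on $\Sigma_g$. Every $\gamma\neq\id$ can be written as $\delta^k$ with $k\in\N$, where the conjugacy class of $\delta$ is represented by an oriented primitive closed geodesic $c$.

Choose two simple closed geodesics that cut $\Sigma_g$ into discs \cite[Prop.~3.5]{FM}. Each disc lifts to a bounded component of the complement of a locally finite family of lines in the hyperbolic plane, so it is a convex polygon. Let $X$ be the union of these two geodesics and $c$, where we omit one of the two if it has the same image as $c$. Adding $c$ only cuts the polygons along finitely many chords. So $X$ is a finite graph whose vertices are the crossing points and whose faces are convex polygons. All crossings are transverse, and each edge is traversed exactly once by exactly one of the geodesics. We orient the edges of $c$ along $c$, and the other edges arbitrarily.

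A vertex $v$ has an even number $2m$ of half-edges, where $m=m(v)\geq2$. Number them clockwise by $\Z/2m\Z$. Half-edges $j$ and $j+m$ form a geodesic segment through $v$, which we call a \emph{strand}. The sector between half-edges $j$ and $j+1$ is the $j$th \emph{corner} at $v$. The angles $\theta_j$ of the corners satisfy
\begin{equation}\label{eq:angles}
\theta_j>0,\qquad\theta_{j+m}=\theta_j,\qquad\theta_1+\cdots+\theta_m=\pi.
\end{equation}
Each corner belongs to one vertex and one face. For a face $F$ put $s_F=\mathrm{Area}(F)/2\pi>0$. The Gauss--Bonnet formula for the polygon $F$ reads
\begin{equation}\label{eq:GB}
\sum_{\text{corners $\kappa$ of $F$}}\frac{\pi-\theta_\kappa}{2\pi}=1+s_F.
\end{equation}
None of these data depend on $n$.

\subsection{The Atiyah--Bott--Goldman measure}

The heat kernel of $G$ at time $t>0$ is
\begin{equation}\label{eq:heat}
Q_t=\sum_\lambda e^{-tC_\lambda}d_\lambda\chi_\lambda,\qquad C_\lambda\geq0.
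\end{equation}
The series converges absolutely and uniformly, $Q_t(u^{-1})=Q_t(u)$, and $Q_t(u)\,du$ converges weakly to the point mass at the identity as $t\to0$. We quote \cite[Thm.~1]{Se}; see also \cite[\S2.7]{Ma1}.

\begin{thm}[Sengupta]\label{thm:sengupta}
Let $g\geq2$, and let $\Phi:G^{2g}\to\C$ be continuous and invariant under simultaneous conjugation, so that it induces a function on $\M_{g,n}$. Then
\[
\lim_{t\to0}\int_{G^{2g}}\Phi(x)\,Q_t(R_g(x))\,dx=\zeta(2g-2;n)\,\E_{g,n}[\Phi].
\]
\end{thm}

Sengupta writes the limit as a constant times the symplectic integral of $\Phi$. The normalization above follows by taking $\Phi=1$ and using Frobenius' formula $\int\chi_\lambda(R_g(x))\,dx=d_\lambda^{1-2g}$.

We transfer this to any finite graph $Y\subset\Sigma_g$ with oriented edges whose faces are open discs. For $h=(h_e)\in G^{\mathrm{edges}(Y)}$ and a path $p=e_1^{\pm1}\cdots e_l^{\pm1}$, put $h_p=h_{e_1}^{\pm1}\cdots h_{e_l}^{\pm1}$. Let $\partial F$ be the closed path around a face $F$ that has $F$ on its left. Given a continuous class function $f$ on $G$, a closed path $\ell$ in $Y$, and positive times $\mathbf t=(t_F)$, define
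\[
I_Y(f,\ell;\mathbf t)=\int f(h_\ell)\prod_FQ_{t_F}(h_{\partial F})\,dh.
\]

\begin{lem}\label{lem:graph}
If $\ell$ represents the conjugacy class of $\delta\in\Gamma_g$, then $|\E_{g,n}[f_\delta]|\leq\sup_{\mathbf t}|I_Y(f,\ell;\mathbf t)|$.
\end{lem}

\begin{proof}
We use induction on the number of faces. Suppose there is one face $F$. Then $Y$ is a deformation retract of $\Sigma_g$ minus a point. So $\pi_1(Y)$ has a free basis that maps to $a_1,b_1,\ldots,a_g,b_g$ and in which $\partial F$ is conjugate to $R_g^{\pm1}$. As $p$ runs over any free basis of $\pi_1(Y)$, the matrices $h_p$ are independent and Haar distributed. Indeed, this is clear for the basis given by a spanning tree, and it is preserved by Nielsen moves. Hence
\[
I_Y(f,\ell;t)=\int_{G^{2g}}f(w(x))\,Q_t(R_g(x))\,dx
\]
for a word $w$ that represents the conjugacy class of $\delta$. Now apply Theorem \ref{thm:sengupta} and $\zeta(2g-2;n)\geq1$.

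If there are several faces, some edge $e$ has different faces $F,F'$ on its left and right. Write $\partial F=ep$ and $\partial F'=e^{-1}q$, where the paths $p,q$ do not use $e$. Deleting $e$ gives a graph $Y'$ in which $F$ and $F'$ merge into a disc with boundary $pq$. Substitute $h_e=uh_p^{-1}$, which preserves Haar measure and makes $h_{\partial F}=u$. Letting $t_F\to0$ sets $u=\id$, so
\[
\lim_{t_F\to0}I_Y(f,\ell;\mathbf t)=I_{Y'}(f,\ell';\mathbf t').
\]
Here $\mathbf t'$ consists of the remaining times, with $t_{F'}$ on the merged face, and $\ell'$ is obtained from $\ell$ by replacing $e$ with the homotopic path $p^{-1}$. Thus the supremum for $Y$ is at least the supremum for $Y'$.
\end{proof}

\section{Combinatorial integration}\label{sec:integration}

\subsection{Setup and motivation}

Let $c\subset X$ be as in \S\ref{sec:geodesics}, and let $V$ be any representation of $G$. Put $V_e=V$ if the edge $e$ lies on $c$, and let $V_e$ be the trivial representation $\C$ otherwise. A \emph{labeling} $\Lambda=(\lambda_F)$ assigns an irreducible representation of $G$ to each face of $X$. When the heat kernels in $I_X(\chi_V,c;\mathbf t)$ are expanded by \eqref{eq:heat}, the labeling $\Lambda$ contributes
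\[
\J(V,\Lambda)=\int\chi_V(h_c)\prod_Fd_{\lambda_F}\chi_{\lambda_F}(h_{\partial F})\,dh,
\]
multiplied by a number in $(0,1]$. So Lemma \ref{lem:graph} gives
\begin{equation}\label{eq:start}
\big|\E_{g,n}[(\chi_V)_\delta]\big|\leq\sum_\Lambda|\J(V,\Lambda)|.
\end{equation}
If $e$ has the label $\lambda$ on its left and $\mu$ on its right, let $N_e(\Lambda)$ be the multiplicity of $W_\mu$ in $W_\lambda\otimes V_e$. The key inequality is the following.

\begin{thm}\label{thm:key}
For every representation $V$ and every labeling $\Lambda$,
\[
|\J(V,\Lambda)|\leq\prod_eN_e(\Lambda)\prod_Fd_{\lambda_F}^{-s_F}.
\]
\end{thm}

For example, if $V=\C$ and all labels equal $\lambda$, both sides are $d_\lambda^{2-2g}$, by Frobenius' formula and the fact that $\sum_Fs_F=2g-2$. The theorem says that when the labels vary, the exponent $2-2g$ can be shared among the faces in proportion to their areas.

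\subsection{Integrating over one edge}

Call a finite family $(A_i)$ of $d\times d'$ matrices \emph{balanced} if
\[
\sum_iA_iA_i^*=\frac1d\Id\qquad\text{and}\qquad\sum_iA_i^*A_i=\frac1{d'}\Id.
\]
In that case the family $(A_i^*)$ is balanced too.

\begin{lem}\label{lem:edge}
Let $(\tau,U)$ be a representation of $G$, and let $N$ be the multiplicity of $W_\mu$ in $W_\lambda\otimes U$. There is a set $\B$ of $N$ balanced families $T=(T_i)_{1\leq i\leq\dim U}$ of $d_\lambda\times d_\mu$ matrices such that
\begin{equation}\label{eq:edge}
\int_G\rho_\lambda(u)_{aa'}\,\rho_\mu(u^{-1})_{b'b}\,\tau(u)_{ii'}\,du=\sum_{T\in\B}(T_i)_{ab}\,(T_{i'}^*)_{b'a'}.
\end{equation}
\end{lem}

\begin{proof}
Since $\rho_\mu(u^{-1})_{b'b}=\overline{\rho_\mu(u)_{bb'}}$, the left hand side is a matrix entry of the orthogonal projection onto the invariant vectors in $W_\lambda\otimes\overline{W_\mu}\otimes U$. These form a space of dimension $N$. Let $\B$ be an orthonormal basis of it, and write the coordinates of $T\in\B$ as $(T_i)_{ab}$. This gives \eqref{eq:edge}.

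Invariance of $T$ means that $T_i=\sum_{i'}\tau(u)_{ii'}\,\rho_\lambda(u)T_{i'}\rho_\mu(u)^*$ for all $u\in G$. As $\tau(u)$ is unitary, it follows that $\sum_iT_iT_i^*$ commutes with $\rho_\lambda$ and $\sum_iT_i^*T_i$ commutes with $\rho_\mu$. Both are scalar by Schur's lemma, and both have trace $1$ because $T$ is a unit vector.
\end{proof}

\subsection{A product formula}

Fix $\Lambda$. For each edge $e$, let $\B_e$ be the set given by Lemma \ref{lem:edge} when $U=V_e$ and $\lambda,\mu$ are the labels on the left and right of $e$. Thus $|\B_e|=N_e(\Lambda)$.

Given $\mathbf T=(T^e)\in\prod_e\B_e$, attach the family $(T^e_i)$ to the initial half-edge of each $e$, and the adjoint family to its terminal half-edge. At a vertex $v$, let $(A^j_i)$ be the family on half-edge $j$, and let $d_j$ be the dimension of the label at corner $j$. Turning clockwise around $v$, one crosses an outgoing edge from its left to its right, and an incoming edge from its right to its left. In both cases $(A^j_i)$ is a balanced family of $d_{j-1}\times d_j$ matrices. Opposite half-edges lie on the same strand, so their families have the same index set. We may therefore define
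\begin{equation}\label{eq:weight}
w_v(\mathbf T)=\sum_{i_1,\ldots,i_m}\Tr\big(A^1_{i_1}\cdots A^m_{i_m}\,A^{m+1}_{i_1}\cdots A^{2m}_{i_m}\big).
\end{equation}

\begin{prop}\label{prop:formula}
We have
\[
\J(V,\Lambda)=\Big(\prod_Fd_{\lambda_F}\Big)\sum_{\mathbf T\in\prod_e\B_e}\ \prod_vw_v(\mathbf T).
\]
\end{prop}

\begin{proof}
Expand every trace in $\J(V,\Lambda)$ in matrix entries. The trace $\chi_{\lambda_F}(h_{\partial F})$ needs one summation index for each corner of $F$, and $\chi_V(h_c)$ needs one for each strand of $c$. Give every other strand an index that takes a single value.

For an edge $e$, let $a,b,i$ be the indices of the left corner, right corner and strand at its initial end, and $a',b',i'$ those at its terminal end. The boundary of the left face runs forwards along $e$, and that of the right face runs backwards. So the factors containing $u=h_e$ form exactly the integrand of \eqref{eq:edge}. This remains true if the two faces or the two endpoints of $e$ coincide.

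Integrate over each $h_e$ using \eqref{eq:edge}. For fixed $\mathbf T$, each half-edge now contributes one matrix entry. For half-edge $j$ at $v$ this is $(A^j_i)_{xy}$, where $i$ is the index of its strand and $x,y$ are the indices of corners $j-1$ and $j$. Every index belongs to a single vertex, so the sum over indices factors over the vertices. At $v$, summing over the corner indices produces the trace in \eqref{eq:weight}, and summing over the strand indices gives $w_v(\mathbf T)$.
\end{proof}

\section{Geometry}\label{sec:geometry}

\subsection{The estimate at a vertex}

\begin{lem}\label{lem:vertex}
Let the corners at $v$ have angles $\theta_j$ and labels of dimension $d_j$. Then for every $\mathbf T$,
\[
|w_v(\mathbf T)|\leq\prod_{j=1}^{2m}d_j^{-(\pi-\theta_j)/2\pi}.
\]
\end{lem}

\begin{proof}
Write $w=w_v(\mathbf T)$. By the Cauchy--Schwarz inequality,
\[
|w|^2\leq\Big(\sum_{i_1,\ldots,i_m}\|A^1_{i_1}\cdots A^m_{i_m}\|^2\Big)\Big(\sum_{i_1,\ldots,i_m}\|A^{m+1}_{i_1}\cdots A^{2m}_{i_m}\|^2\Big).
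\]
In the first factor, sum over $i_m$, then over $i_{m-1}$, and so on, each time using $\sum_iA^j_i(A^j_i)^*=d_{j-1}^{-1}\Id$. The last sum is $\sum_{i_1}\|A^1_{i_1}\|^2=1$, so the factor equals $(d_1\cdots d_{m-1})^{-1}$. Likewise the second factor equals $(d_{m+1}\cdots d_{2m-1})^{-1}$. With $D=d_1\cdots d_{2m}$, this proves the case $j=m$ of
\begin{equation}\label{eq:cut}
|w|\leq D^{-1/2}(d_jd_{j+m})^{1/2}.
\end{equation}
By cyclicity of the trace, \eqref{eq:weight} is unchanged if the numbering of the half-edges is rotated. Hence \eqref{eq:cut} holds for every $j$. Raise it to the power $\theta_j/\pi$ and multiply over $j=1,\ldots,m$. By \eqref{eq:angles}, the result is $|w|\leq D^{-1/2}\prod_{j=1}^{2m}d_j^{\theta_j/2\pi}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

Multiply the bounds of Lemma \ref{lem:vertex} over all vertices, and group the corners by the face that contains them. By the Gauss--Bonnet formula \eqref{eq:GB},
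\[
\prod_v|w_v(\mathbf T)|\leq\prod_F\ \prod_{\text{corners $\kappa$ of $F$}}d_{\lambda_F}^{-(\pi-\theta_\kappa)/2\pi}=\prod_Fd_{\lambda_F}^{-1-s_F}.
\]
Insert this in Proposition \ref{prop:formula}, where the sum has $\prod_eN_e(\Lambda)$ terms. \qed

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\gamma=\delta^k$ and construct $c\subset X$ as in \S\ref{sec:geodesics}. Let $L\geq1$ be the number of edges on $c$, and suppose $n>k$.

Let $V$ be a subrepresentation of $(\C^n)^{\otimes k}$. For every labeling, $N_e(\Lambda)\leq k!$ on the edges of $c$ by Lemma \ref{lem:mult}, and $N_e(\Lambda)\leq1$ on the other edges. The central element $e^{2\pi i/n}\Id$ of $G$ acts on $V$ by the scalar $e^{2\pi ik/n}\neq1$, so $V$ has no non-zero invariant vector. Hence the labeling in which every face is trivial has $N_e(\Lambda)=0$ on $c$. Now \eqref{eq:start} and Theorem \ref{thm:key} give
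\begin{equation}\label{eq:V}
\big|\E_{g,n}[(\chi_V)_\delta]\big|\leq(k!)^L\sum_{\Lambda\text{ not all trivial}}\ \prod_Fd_{\lambda_F}^{-s_F}=(k!)^L\Big(\prod_F\zeta(s_F;n)-1\Big).
\end{equation}

Let $\sigma$ be the cyclic shift of the factors of $(\C^n)^{\otimes k}$. It commutes with $G$, so its eigenspaces $V_\omega$, for $\omega^k=1$, are subrepresentations. For $u\in G$,
\[
\Tr(u^k)=\Tr(\sigma\,u^{\otimes k})=\sum_{\omega^k=1}\omega\,\chi_{V_\omega}(u).
\]
Taking $u=\phi(\delta)$ and applying \eqref{eq:V} to each $V_\omega$, we obtain
\[
\big|\E_{g,n}[\Tr_\gamma]\big|\leq k\,(k!)^L\Big(\prod_F\zeta(s_F;n)-1\Big).
\]
The integers $k,L$ and the finitely many positive numbers $s_F$ do not depend on $n$. By Lemma \ref{lem:zeta}, the right hand side tends to $0$ as $n\to\infty$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:magee}.
\end{proof}

\end{document}
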